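# Small data instability for Ericksen–Leslie's hyperbolic liquid crystal model without kinematic transport in a periodic box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the undamped hyperbolic Ericksen–Leslie system, whose uniform state is known to be globally stable in $\mathbb R^3$. We prove that on the torus it is unstable, even with an arbitrary loss of derivatives. Data of size $\eta$ in any $C^m$ can reach size $\eta^{-P}$ in $C^{1,\alpha}$, for any $P$ and any $\alpha>1/2$, by the time $\eta^{-2-o(1)}$. We also show that no polynomial a priori bound holds, however small the energy and the time. The director stays on a great circle, so the growth is caused by the fluid alone.

## 1. Introduction

The theory of Ericksen [8] and Leslie [16] describes a nematic liquid crystal by a velocity $u$ and a unit director $d$. With director inertia, one elastic constant and no kinematic transport, the equations are

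$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\frac{\nu_4}{2}\Delta u-\operatorname{div}(\nabla d\odot\nabla d)+\operatorname{div}\sigma,\qquad \operatorname{div}u=0,\\
\ddot d-\Delta d=(|\nabla d|^2-|\dot d|^2)d .
\end{cases}\tag{1.1}
$$

The dot denotes $\partial_t+u\cdot\nabla$. With $A=\frac12(\nabla u+\nabla u^\top)$, the stress is
$$\sigma=\nu_1(d\cdot Ad)\,d\otimes d+\nu_5(d\otimes Ad+Ad\otimes d).$$
We assume throughout that

$$\nu_4>0,\qquad \nu_5>-\nu_4,\qquad \nu_1>-2(\nu_4+\nu_5).\tag{1.2}$$

Under (1.2), Huang, Jiang, Luo and Zhao [11] proved that small localized perturbations of a uniform state in $\mathbb R^3$ are global and remain small. Their proof uses both viscosity and dispersion. In a closed box the waves do not disperse, but they keep losing energy to the viscous fluid, and one may ask whether this loss is enough for stability. We show that it is not. The flow driven by some waves can carry other waves to arbitrarily high frequency.

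### 1.1. Historical remarks

Jiang and Luo [13] proved local well-posedness for the hyperbolic model, and small data global existence when the director is damped. For the damped model on $\mathbb T^3$ with small inertia, see [14]. The undamped problem in $\mathbb R^3$ was solved by Cai and Wang [5] for $\nu_1=\nu_5=0$, and then in [11]. In $\mathbb R^2$, an almost global result is in [12] and a global one in [21].

Cai and Wang also conjectured a two-dimensional analogue of the threshold theorem of Sterbenz and Tataru [19]. For wave maps, that theory includes bounds on higher norms which are linear in the data, with constants depending on the energy.

The growth of Sobolev norms on tori goes back to questions of Bourgain [1]. Arbitrarily large growth from small data was obtained for the cubic Schrödinger equation in [7] and for quasilinear Schrödinger equations in [4]. The works closest to ours are those of Maspero and Murgante [18] and of Langella, Maspero, Murgante and Terracina [15]. There a few resonant modes create a transport term, and a positive commutator estimate shows that it drives a cascade. We use the same general scheme, whose linear versions appear in [6, 17].

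In [4, 7, 15, 18] smallness and growth are measured in the same norm. Here the data are small in a norm as strong as we like, while the norm that grows is fixed. This requires a gain in frequency that exceeds every power of the inverse amplitude. That gain has to be obtained before the viscosity depletes the modes that drive it.

### 1.2. The main theorem

We work on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ near the state $(u,d)=(0,e_3)$. Put

$$\mathcal N_m=\|u\|_{C^m}+\|d-e_3\|_{C^{m+1}}+\|\dot d\|_{C^m},\qquad \mathcal M_\alpha=\|\nabla d\|_{C^\alpha}+\|\dot d\|_{C^\alpha},$$

and let $E=\frac12\int(|u|^2+|\dot d|^2+|\nabla d|^2)$. Fix $\alpha\in(\frac12,1)$ and integers $m,P\ge1$.

**Theorem 1.1.** *Let $\gamma>0$. For every sufficiently small $\eta>0$, system (1.1) has a smooth solution on $[0,T_*]\times\mathbb T^3$ such that*
$$\mathcal N_m(0)\le\eta,\qquad T_*\le\eta^{-2-\gamma},\qquad \mathcal M_\alpha(T_*)\ge\eta^{-P}.$$

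**Theorem 1.2.** *For every $\eta>0$, system (1.1) has a smooth solution on $[0,T_*]\times\mathbb T^3$ such that*
$$E(0)\le\eta,\qquad T_*\le\eta,\qquad \mathcal M_\alpha(T_*)\ge\eta^{-1}(1+\mathcal N_m(0))^P.$$

*In both theorems the solution is independent of $x_3$, and $d$ stays on the great circle $\{d_2=0\}$, within distance $\eta$ of $e_3$. If $\nu_1=\nu_5=0$, then $u_3=0$, so the solution solves the two-dimensional system.*

**Remark.** (i) By the Sobolev embedding in two variables, both theorems hold with $\|(\nabla d,\dot d)\|_{H^{s-1}}$ in place of $\mathcal M_\alpha$, for every $s>5/2$.

(ii) On a great circle the wave map equation is linear. Without the fluid, all Sobolev norms of the gradient of the angle, taken in space and time, would be conserved.

(iii) The exponent $2$ in Theorem 1.1 is optimal. For $\nu_1,\nu_5\ge0$, the energy inequality of [13, Lemma 3.1], whose proof also works on the torus, keeps data of size $\eta$ small for a time $c\eta^{-2}$.

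(iv) Theorem 1.2 shows that the quantitative form of the conjecture in [5] is false on the torus, at every positive energy. We do not prove that a singularity forms, so the qualitative form is not decided here. The proof uses the arithmetic of the square lattice.

Write $d=(\sin\phi,0,\cos\phi)$. After a rescaling described in Appendix A, solutions independent of $x_3$ satisfy, on $\mathbb T^2$,

$$
\begin{cases}
\theta(\partial_tu+u\cdot\nabla u)+\nabla p=\mathcal Du-\operatorname{div}(\nabla\phi\otimes\nabla\phi)+\operatorname{div}(\Sigma(\phi)\nabla u),\qquad\operatorname{div}u=0,\\
\partial_t\phi+u\cdot\nabla\phi=\psi,\qquad \partial_t\psi+u\cdot\nabla\psi=\Delta\phi .
\end{cases}\tag{1.3}
$$

Here $u$ has three components, $\nabla=(\partial_1,\partial_2,0)$, $0<\theta\le2/\nu_4$, and $\mathcal D=\operatorname{diag}(1,1,1+\nu_5/\nu_4)\Delta$. The tensor $\Sigma$ is smooth, uniformly in $\theta$, and $\Sigma(0)=0$. For small $\epsilon>0$ set

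$$N=\lceil|\log\epsilon|^8\rceil,\qquad T=\epsilon^{-2}N^{-23/4}.$$

We write $A\lessapprox B$ for $A\le CN^CB$. Both theorems follow from the next one.

**Theorem 1.3.** *For all sufficiently small $\epsilon$, uniformly in $\theta$, system (1.3) has a smooth solution on $[0,T_*]$, with $T_*\le T$, such that*
$$\|u(0)\|_{C^m}\lessapprox\epsilon^2,\qquad\|(\nabla\phi,\psi)(0)\|_{C^m}\lessapprox\epsilon,\qquad\|(\nabla\phi,\psi)(0)\|_{L^2}^2\lesssim\epsilon^2N^5,$$
$$\sup_{[0,T_*]}\|\phi\|_{L^\infty}\lessapprox\epsilon,\qquad \|(\nabla\phi,\psi)(T_*)\|_{C^\alpha}=\epsilon^{-P}.$$

### 1.3. Main ideas

We superpose about $N$ plane waves whose frequencies lie on a parabola in the light cone. This is a periodic version of the focus wave modes of [3]. Their beats drive a flow pattern that travels at exactly the wave speed. At one point of the pattern the strains of about $N^2$ beats add up to a compression rate of order $\epsilon^2N^6$.

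A parabola carries few resonances, by a counting argument in the spirit of Zygmund [22]. The waves are therefore depleted only at the rate $\epsilon^2N^5\log N$. During the time $T$ they barely change, while a wave packet riding at that point has its frequency multiplied by $\exp(cN^{1/4})$. This exceeds every power of $1/\epsilon$.

An error estimate in the energy norm would lose the same factor. We estimate the wave action [2] instead, which is the norm $H^{1/2}\times H^{-1/2}$. Transport almost conserves it. The remaining growth comes from resonances and is as slow as the depletion. As in [9], we compare with an approximate solution of arbitrarily high order.

Finally we argue by contradiction. If the $C^\alpha$ norm in Theorem 1.3 stayed below $\epsilon^{-P}$, interpolation would keep the true flow extremely close to the approximate one. A positive commutator then shows that the packet carries its action to frequencies that this bound forbids.

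### 1.4. Notations

Constants may depend on the Leslie coefficients, on $\alpha,m,P$ and on the number of derivatives involved, but never on $\epsilon$ or $\theta$. The symbol $o(1)$ refers to $\epsilon\to0$; note that $\epsilon N^C=o(1)$ for every $C$.

We normalize the measure of $\mathbb T^2$ and put
$$\langle f,g\rangle=\operatorname{Re}\int f\cdot\bar g,\qquad \|f\|_s=\||D|^sf\|_{L^2},\qquad \|f\|=\|f\|_0 .$$
The Leray projection onto fields of mean zero is $\mathbb P$. We set $X_u=u\cdot\nabla$, $k^\perp=(-k_2,k_1)$ and $k\wedge k'=k^\perp\cdot k'$. We fix $\beta\in(\frac12,\alpha)$.

For $\zeta=(\omega,k)\in\mathbb R\times\mathbb Z^2$ we put
$$e_\zeta=e^{i(k\cdot x-\omega t)},\qquad \ell(\zeta)=\omega-k_1,\qquad \mathfrak g(\zeta,\zeta')=\omega\omega'-k\cdot k' .$$
We call $\zeta$ *null* if $\mathfrak g(\zeta,\zeta)=0$. The long time average is denoted by $\operatorname{Av}$.

### 1.5. Outline

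Section 2 reduces Theorem 1.3 to three propositions. The approximate solution is built in Section 3, the action is estimated in Section 4, and the growth of frequency is proved in Section 5. Appendix A derives (1.3) and deduces Theorems 1.1 and 1.2.

## 2. Preliminaries and the main propositions

### 2.1. Some analysis tools

A scalar function is *admissible* if it is even in $x_2$ and changes sign under the shift $x_2\mapsto x_2+\frac\pi{2N}$. A divergence-free field $u$ of mean zero is *admissible* if $u_3$ is admissible, $u_1$ is even in $x_2$, $u_2$ is odd in $x_2$, and $u_1,u_2$ are invariant under the shift. System (1.3) preserves these properties (Appendix A).

The frequencies of an admissible scalar have $k_2\in2N+4N\mathbb Z$. Those of the horizontal part $(u_1,u_2)$ have $K_2\in4N\mathbb Z\setminus\{0\}$. Indeed, the $x_2$-average of $u_2$ vanishes by parity, and that of $u_1$ vanishes by incompressibility.

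Put $z=|D|^{1/2}\phi+i|D|^{-1/2}\psi$. Then (1.3) becomes

$$
\begin{cases}
(\partial_t+i|D|)z+\mathsf B(u)z=0,\\
(\theta\partial_t-\mathcal D)u=\mathsf F(z,z)+\mathbb P\operatorname{div}(\Sigma(\phi)\nabla u-\theta u\otimes u),
\end{cases}\tag{2.1}
$$

where

$$\mathsf B(u)z=|D|^{1/2}X_u\phi+i|D|^{-1/2}X_u\psi,\qquad \mathsf F(z,z')=-\tfrac12\mathbb P(\Delta\phi\,\nabla\phi'+\Delta\phi'\,\nabla\phi).$$

With $Y=|D|^{1/2}X_u|D|^{-1/2}$ we have
$$\mathsf B(u)z=\mathsf A_uz+\mathsf C_u\bar z,\qquad \mathsf A_u=\tfrac12(Y-Y^*),\qquad \mathsf C_u=\tfrac12(Y+Y^*).$$
In particular $\mathsf A_u$ is skew-adjoint. The matrix entry of $\mathsf C_u$ from $k$ to $k'=k+K$ satisfies

$$\Big|\frac i2(\hat u(K)\cdot k)\frac{|k'|-|k|}{\sqrt{|k||k'|}}\Big|\le|K||\hat u(K)|,\tag{2.2}$$

because $\hat u(K)\cdot k=\hat u(K)\cdot k'$.

The exchange of action with the fluid is measured by

$$\mathsf H(z,z')=2|D|^{-1}\mathsf F(z,z')-\mathbb P\big(\nabla\phi\,|D|\phi'+\nabla\psi\,|D|^{-1}\psi'\big).$$

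For admissible $w$ it satisfies

$$\langle\mathsf H(z,z'),w\rangle=2\langle|D|^{-1}\mathsf F(z,z'),w\rangle-\langle\mathsf B(w)z,z'\rangle.\tag{2.3}$$

The two highest order terms in $\mathsf H$ cancel. To see this, take a mode $k$ of $(\phi,\psi)$ with $|k|\lesssim N^2$, $|\hat\phi|\lesssim1$ and $|\hat\psi|\lesssim N^2$. Take a mode $k'$ of $(\phi',\psi')$ with $|\hat\phi'|\le|k'|^{-1/2}$ and $|\hat\psi'|\le|k'|^{1/2}$. With $K=k+k'$ and $e=K^\perp/|K|$, their contribution to $\mathsf H$ is

$$\mathsf h=i(k\cdot e)\,e\Big[\Big(\frac{|k'|^2-|k|^2}{|K|}-|k'|\Big)\hat\phi\hat\phi'-|k'|^{-1}\hat\psi\hat\psi'\Big].$$

The inner parenthesis is $O(N^2)$, and $|k\cdot e|\le\min(|k|,|k'|)$. Hence

$$|K|^{-1}|\mathsf h|^2\lesssim N^6|K|^{-1},\qquad |K|^{-1}|\mathsf h|^2\lessapprox|k'|^{-2}.\tag{2.4}$$

We use three standard consequences of the paraproduct decomposition; see [20]. First, since $\beta>1/2$,

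$$\|fg\|_{H^{-1/2}}\lesssim\|f\|_{C^\beta}\|g\|_{H^{-1/2}}.\tag{2.5}$$

Second, let $\mathsf P\in\operatorname{Op}S^{r}_{1,0}$ and $|s|,|s-r|\le\frac12$. Then $[\mathsf P,X_w]:H^s\to H^{s-r}$ is bounded by $\|w\|_{C^{1+\beta}}$ times a seminorm of $\mathsf P$. Taking $\mathsf P=|D|^{1/2}$ gives

$$\|\mathsf A_w-X_w\|_{L^2\to L^2}+\|\mathsf C_w\|_{L^2\to L^2}\lesssim\|w\|_{C^{1+\beta}}.\tag{2.6}$$

Third, if $(\theta\partial_t-\mathcal D)w=\mathbb P\operatorname{div}F$ and $w(0)=0$, then, uniformly in $\theta$,

$$\|w(t)\|_{C^{1+\beta}}\lesssim\sup_{[0,t]}\|F\|_{C^\beta}.\tag{2.7}$$

**Lemma 2.1.** *Smooth admissible data with $\|\phi\|_{L^\infty}$ small give a unique smooth local solution of (1.3). It can be continued as long as $\|\phi\|_{L^\infty}$ stays small and $G=\|\nabla u\|_{L^\infty}+\|(\nabla\phi,\psi)\|_{L^\infty}$ stays bounded.*

*Proof.* Let $E_k=\theta\|u\|_{H^k}^2+\|(\nabla\phi,\psi)\|_{H^k}^2$. Moser's inequalities give
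$$E_k'+c\|\nabla u\|_{H^k}^2\le C(k,\theta,G)E_k .$$
The top order part of $\Sigma(\phi)\nabla u$ is absorbed by the viscosity. The usual energy method, as in [13], concludes. ∎

We use the quantization $\operatorname{Op}(a)f=\sum_ka(x,k)\hat f(k)e^{ik\cdot x}$. Given $\Lambda\ge1$, we write $a\in\mathcal S$ if $a$ is supported in $|\xi|\ge\Lambda/2$ and

$$|\partial_x^\iota\partial_\xi^{\iota'}a|\lessapprox\epsilon^{-1}(\epsilon|\xi|)^{-|\iota'|}\quad\text{for all }\iota,\iota' .$$

**Lemma 2.2.** *There is a constant $C_*\geq1$, depending only on $\beta$, such that the following hold for $\Lambda=\epsilon^{-C_*}$, $a\in\mathcal S$ and small $\epsilon$. Norms of operators are taken on $L^2$ unless stated otherwise.*

1. *$\|\operatorname{Op}(a)\|\le\sup|a|+\epsilon^4$. If $a\ge0$, then $\langle\operatorname{Op}(a)f,f\rangle\ge-\epsilon^4\|f\|^2$.*
2. *Let $b\in S^0_{1,0}$, and let $V$ be a real vector field, both with all seminorms $\lessapprox1$. Then the operators*
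$$\operatorname{Op}(a)^*-\operatorname{Op}(\bar a),\qquad\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab),$$
$$[i|D|+X_V,\operatorname{Op}(a)]-\operatorname{Op}(\{|\xi|+V\cdot\xi,a\})$$
*have norm at most $\epsilon^4$.*
3. *$\operatorname{Op}(a)$ and its adjoint have norm at most $\epsilon^4$ from $H^1$ to $L^2$.*
4. *$\|[\operatorname{Op}(a),X_w]\|\le\epsilon^{-C_*}\|w\|_{C^{1+\beta}}$.*

*Proof.* Each seminorm of $a$ in $S^0_{1,0}$ is at most $\epsilon^{-C}$, and each seminorm in $S^1_{1,0}$ is at most $\epsilon^{-C}\Lambda^{-1}$. Here $C$ depends only on the order of the seminorm.

The calculus and the sharp Gårding inequality [10, §18.1] hold for periodic functions and involve finitely many seminorms. Regarding $a$ as a symbol of order one gives (2), (3) and the second part of (1), provided $C_*$ is large. For the first part of (1), apply the second part to $(\sup|a|)^2\chi(|\xi|/\Lambda)-|a|^2$, where $0\le\chi\le1$ vanishes near $0$ and equals $1$ on $[\frac12,\infty)$. Part (4) is the commutator bound stated before (2.6). ∎

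From now on $\Lambda=\epsilon^{-C_*}$.

### 2.2. The main bootstrap proposition

For odd $j$ with $|j|\le N/2$, consider the null vectors

$$\zeta_j=(\omega_j,k_j)=(j^2+N^2,\ j^2-N^2,\ 2Nj),\qquad\ell(\zeta_j)=2N^2,$$

and let $Z=\{\pm\zeta_j\}$. Given amplitudes $a_j=a_{-j}$, define

$$\phi^{(1)}=2\operatorname{Re}\sum_ja_je_{\zeta_j},\qquad z^{(1)}=2\sum_j\omega_j^{1/2}a_je_{\zeta_j},\qquad u^{(2)}=(\theta\partial_t-\Delta)^{-1}\mathsf F(z^{(1)},z^{(1)}).$$

The inverse is taken on trigonometric polynomials in $(t,x)$, with the amplitudes held fixed. Afterwards the amplitudes are evaluated at the slow time $\tau=\epsilon^2t\le N^{-23/4}$.

**Proposition 2.3.** *Let $\mathfrak a\in C_c^\infty((-\frac12,\frac12);\mathbb C)$ be even and let $n\ge1$. There are amplitudes with*

$$a_j(0)=\mathfrak a(j/N),\qquad|a_j'(\tau)|\lesssim N^5\log N,\tag{2.8}$$

*and admissible functions $(u^a,z^a)$ on $[0,T]$ with the following properties. They are trigonometric polynomials in $x$ of degree $\lesssim N^2$. They solve (2.1) up to admissible residuals $r_1,r_2$ with $\|r_i\|_{C^2}\le\epsilon^{n+4}$. Together with all derivatives, they satisfy*

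$$|z^a-\epsilon z^{(1)}|+|u_3^a|\lessapprox\epsilon^3,\qquad|(u_1^a,u_2^a)-\epsilon^2u^{(2)}|\lessapprox\epsilon^4.\tag{2.9}$$

We take $\mathfrak a$ from Lemma 5.1 below. We take $n$ large in terms of $\alpha,\beta,m,P$, and put $\delta=\epsilon^n$. Let $h$ be a real admissible function with $\|h\|=1$ and all derivatives $\lessapprox1$, supported where
$$|x_1|\le N^{-7/3},\qquad\operatorname{dist}\big(x_2,\tfrac\pi{2N}\mathbb Z\big)\le N^{-7/3}.$$
An alternating sum of bumps will do. We solve (2.1) with the data

$$u(0)=u^a(0),\qquad z(0)=z^a(0)+\delta\,h\,e^{i\lambda x_1},\qquad\lambda=\lceil10\Lambda\rceil.\tag{2.10}$$

Write $w=u-u^a$ and $v=z-z^a=|D|^{1/2}\varphi+i|D|^{-1/2}\varpi$. Let $c_0=\min(1,1+\nu_5/\nu_4)$.

**Proposition 2.4.** *Suppose that the solution is smooth on $[0,T_1]$, with $T_1\le T$, and that on this interval*

$$\|(\nabla\phi,\psi)\|_{C^\alpha}\le\epsilon^{-P},\qquad\|v\|\le2\delta,\qquad\|w\|_{C^{1+\beta}}\le\epsilon^{C_*+4}.\tag{2.11}$$

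*Then on the same interval*

$$\|v(t)\|^2+c_0\int_0^t\|w\|_{1/2}^2\le2\delta^2,\qquad\|w\|_{C^{1+\beta}}\le\tfrac12\epsilon^{C_*+4},\tag{2.12}$$

$$\|(\nabla\varphi,\varpi)\|_{C^\beta}\le\epsilon^{C_*+4}.\tag{2.13}$$

**Proposition 2.5.** *The hypotheses of Proposition 2.4 cannot hold with $T_1=T$.*

*Proof of Theorem 1.3.* The added packet contributes at most $CN^C\delta\lambda^{m+1}\le\epsilon^2$ to $\|(\nabla\phi,\psi)(0)\|_{C^m}$, if $n$ is large. There are $O(N)$ driving modes, each of frequency about $N^2$. This gives the bounds on the data.

Let $T_*\le T$ be the supremum of the times up to which the solution is smooth and $\|(\nabla\phi,\psi)\|_{C^\alpha}<\epsilon^{-P}$. By continuity and Proposition 2.4, the bounds (2.12) and (2.13) hold on $[0,T_*)$. In particular $\|\phi\|_{L^\infty}\lessapprox\epsilon$, since $\phi$ has mean zero. By Lemma 2.1 the solution extends beyond $T_*$. If the norm at $T_*$ were smaller than $\epsilon^{-P}$, we would have $T_*=T$, contrary to Proposition 2.5. ∎

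## 3. Resonances and the approximate solution

### 3.1. Resonances

For $\zeta=(\omega,k)$ and $\zeta'=(\omega',k')$, with $\zeta+\zeta'=(\Omega,K)$, the bilinear map $(\phi,\phi')\mapsto(\theta\partial_t-\Delta)^{-1}\mathsf F(z,z')$ has the symbol

$$\mathbf m(\zeta,\zeta')=\frac{i(|k|^2-|k'|^2)(k\wedge k')}{2|K|^2(|K|^2-i\theta\Omega)}K^\perp,\qquad|\mathbf m|\le\frac{|k||k'|}{|K|}.\tag{3.1}$$

We set $\mathbf m=0$ if $K=0$. Note that $\mathbf m$ vanishes when $k$ and $k'$ are parallel.

**Lemma 3.1.** (i) *If $K_2\ne0$, there are at most four $\zeta\in Z$ for which $(\Omega,K)-\zeta$ is null.*

(ii) *A sum of three elements of $Z$ is null only if all three are equal or two of them cancel.*

(iii) *If $\varrho=\pm|k|\pm|k'|+\Omega\ne0$ with $\Omega\in\mathbb Z$, then $|\varrho|\ge(|k|+|k'|+|\Omega|)^{-3}$.*

*Proof.* (i) The condition prescribes, up to sign, the value of
$$\mathfrak g((\Omega,K),\zeta_j)=(\Omega-K_1)j^2-2NK_2j+N^2(\Omega+K_1).$$
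This is a nonconstant polynomial in $j$ of degree at most two.

(ii) We have $\mathfrak g(\zeta_j,\zeta_l)=2N^2(j-l)^2$. Hence $\zeta_i+\zeta_j+\zeta_l$ is null only if $i=j=l$. The square of $\zeta_i+\zeta_j-\zeta_l$ is $-8N^2(i-l)(j-l)$.

(iii) The number $\varrho$ is a nonzero algebraic integer of degree at most four. Its conjugates are bounded by $|k|+|k'|+|\Omega|$, and their product is a nonzero integer. ∎

**Lemma 3.2.** *Fix amplitudes $|a_j|\lesssim1$, and let $f=e^{-it|D|}f_0$ be admissible. Then*

$$\operatorname{Av}\|\mathsf H(z^{(1)},f)\|_{-1/2}^2+\big|\operatorname{Av}\langle\mathsf C_{u^{(2)}}\bar f,f\rangle\big|\lesssim N^5\log N\,\|f_0\|^2 .$$

*Proof.* The field $\mathsf H(z^{(1)},f)$ is horizontal and admissible, so its frequencies have $K_2\ne0$. By Lemma 3.1(i), each space-time frequency receives at most four contributions. Thus, by (2.4), the first term is bounded by

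$$C\sum_k|\hat f_0(k)|^2\sum_{j,\pm}\frac{N^6}{|k\pm k_j|},$$

where the inner sum is restricted to $k_2\pm2Nj\ne0$. These numbers are nonzero multiples of $4N$, and each occurs at most twice. The inner sum is therefore $O(N^5\log N)$.

In the second term, a pair $\zeta^1,\zeta^2\in Z$ couples the modes $k$ and $k'$ only if
$$\zeta^1+\zeta^2=(|k|,k)+(|k'|,k').$$
By (2.2) and (3.1), the coefficient is $O(N^4)$. Fix $k$. For all but two choices of $\zeta^1$, Lemma 3.1(i) leaves at most four choices of $\zeta^2$. So there are $O(N)$ pairs in all, and Schur's test gives the bound $O(N^5)$. ∎

### 3.2. Proof of Proposition 2.3

*Step 1: the expansion.* We look for

$$z^a=\sum_{r\ge1}\epsilon^rz^{(r)},\qquad u^a=\sum_{r\ge2}\epsilon^ru^{(r)}.$$

Each term is an admissible trigonometric polynomial in $(t,x)$ with integer frequencies and with coefficients depending on $\tau$. Its frequencies satisfy $\ell\equiv2N^2r\pmod{4N^2}$. The terms $z^{(r)}$ and $u_3^{(r)}$ occur only for odd $r$, and the horizontal part of $u^{(r)}$ only for even $r$. The symmetries in Appendix A show that the equations respect this form.

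We replace $\partial_t$ by $\partial_t+\epsilon^2\partial_\tau$ and expand $\Sigma$ in its Taylor series. The fluid equation at order $r$ gives $(\theta\partial_t-\mathcal D)u^{(r)}$ in terms of lower order terms, and this operator is invertible on admissible fields. For odd $r\ge3$, the term $z^{(r)}$ enters the equation for $u^{(r+1)}$ only through $2\mathsf F(z^{(1)},z^{(r)})$.

The wave equation at order $r+2$ is

$$(\partial_t+i|D|)z^{(r+2)}=-\partial_\tau z^{(r)}-\sum_{r'+r''=r+2}\mathsf B(u^{(r')})z^{(r'')}.\tag{3.2}$$

Let $\Pi$ project onto the frequencies with $\omega=|k|$. The other frequencies satisfy $|\omega-|k||\ge(|\omega|+|k|)^{-1}$. So (3.2) determines $(1-\Pi)z^{(r+2)}$, with a loss polynomial in $N$. It remains to make the projection $\Pi$ of the right side vanish.

*Step 2: the leading amplitudes.* For $r=1$ we use Lemma 3.1(ii). Three equal frequencies contribute nothing, because $\mathbf m(\zeta,\zeta)=0$. The condition therefore closes on the $\zeta_j$ and reads

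$$a_j'=a_j\sum_l\gamma_{jl}|a_l|^2,\qquad|\gamma_{jl}|\lesssim N^2\big(|\mathbf m(\zeta_j,\zeta_l)|+|\mathbf m(\zeta_j,-\zeta_l)|\big)\lesssim\frac{N^5}{1+|j-l|}.$$

Here we used $|k_j-k_l|\ge2N|j-l|$ and $|k_j+k_l|\ge N^2$. Since $\tau N^5\log N=o(1)$, the amplitudes stay bounded and (2.8) holds. All their derivatives are $\lessapprox1$.

*Step 3: the higher amplitudes.* For odd $r\ge3$, the condition is a linear equation $\partial_\tau f=\mathsf Mf+f_r$ for $f=\Pi z^{(r)}$. The source $f_r$ is already known, and

$$\mathsf Mf=-\Pi\big(\mathsf B(u^{(2)})f+\mathsf B(w_f)z^{(1)}\big),\qquad w_f=2(\theta\partial_t-\Delta)^{-1}\mathsf F(z^{(1)},f).$$

We claim that $\mathsf M$ preserves the finite-dimensional space with frequencies
$$\ell\in2N^2+4N^2\mathbb Z,\qquad|\ell|\le D,\qquad|k|\le D,$$
for every $D\ge6N^2$. It sends a null frequency $\zeta$, taken with either sign, to null frequencies $\zeta'=\zeta+\zeta^1+\zeta^2$ with $\zeta^1,\zeta^2\in Z$. There are four cases.

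- If $\zeta^1=-\zeta^2$, then $\zeta'=\zeta$.
- If $\zeta^1=\zeta^2$, then $\zeta$ is parallel to $\zeta^1$, and the coefficient vanishes by (3.1).
- If $\zeta^1+\zeta^2=\pm(\zeta_j+\zeta_l)$ with $j\ne l$, this vector is timelike. Then $\zeta$ and $\zeta'$ have opposite time orientations, so $|k'|\le3N^2$.
- If $\zeta^1+\zeta^2=\zeta_j-\zeta_l$ with $j\ne l$, then $\ell(\zeta')=\ell(\zeta)=\ell$. The null conditions give $k_2'=\frac{(j+l)\ell}{2N}+N(j-l)$, so $|k_2'|\le|\ell|$. Hence $|k'|=(k_2'^2+\ell^2)/(2|\ell|)\le|\ell|$.

This proves the claim. We choose $D\lesssim N^2$ so that the space contains $f_r$.

By (2.3), the equation for $w_f$ and Lemma 3.2,

$$\langle\mathsf Mf,f\rangle=\operatorname{Av}\Big(\langle\mathsf H(z^{(1)},f),w_f\rangle-\|w_f\|_{1/2}^2-\langle\mathsf C_{u^{(2)}}\bar f,f\rangle\Big)\le CN^5\log N\,\|f\|^2 .$$

By Gronwall's inequality, the solution with $f(0)=0$ satisfies $\|f\|\lessapprox1$ for $\tau\le N^{-23/4}$. The equation gives the same bound for its derivatives.

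By induction, every term of the expansion has degree $\lesssim N^2$ and is $\lessapprox1$ with all derivatives. Stopping at a sufficiently high order proves the proposition. ∎

## 4. Action estimates

In this section we prove Proposition 2.4. The difference $(v,w)$ satisfies

$$
\begin{cases}
(\partial_t+i|D|)v+\mathsf B(u)v+\mathsf B(w)z^a=-r_1,\\
(\theta\partial_t-\mathcal D)w=2\mathsf F(z^a,v)-\mathbb P\operatorname{div}\mathcal R-r_2,
\end{cases}\tag{4.1}
$$

where

$$\mathcal R=\nabla\varphi\otimes\nabla\varphi+\theta(u\otimes u-u^a\otimes u^a)-\Sigma(\phi)\nabla u+\Sigma(\phi^a)\nabla u^a .$$

### 4.1. The Hölder bounds

We have $H^{-1/2}(\mathbb T^2)\subset B^{-3/2}_{\infty,\infty}$ and $\|(\nabla\varphi,\varpi)\|_{-1/2}\lesssim\|v\|$. Interpolating between the first two bounds in (2.11) gives

$$\|(\nabla\varphi,\varpi)\|_{C^\beta}\lesssim\delta^{\vartheta}\epsilon^{-P},\qquad\vartheta=\frac{\alpha-\beta}{\alpha+3/2}.$$

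For large $n$ this proves (2.13). It follows that $\|\phi\|_{C^1}\lessapprox\epsilon$. Using (2.5), we get

$$\|\mathcal R\|_{C^\beta}\lessapprox\epsilon\big(\|w\|_{C^{1+\beta}}+\|\nabla\varphi\|_{C^\beta}\big),\qquad\|\mathcal R\|_{H^{-1/2}}\lessapprox\epsilon\|w\|_{1/2}+\epsilon^2\|v\|.\tag{4.2}$$

The term $2\mathsf F(z^a,v)$ equals $-\mathbb P\operatorname{div}(\nabla\phi^a\otimes\nabla\varphi+\nabla\varphi\otimes\nabla\phi^a)$. So (2.7) yields $\|w\|_{C^{1+\beta}}\lessapprox\epsilon^{C_*+5}$, which is better than the second bound in (2.12).

### 4.2. The bound on the action

*Step 1: the differential inequality.* Let $\mathcal A=\|v\|^2+\theta\|w\|_{-1/2}^2$. Pair the equations in (4.1) with $v$ and $|D|^{-1}w$. Since $\mathsf A_u$ is skew-adjoint, (2.3) gives

$$\tfrac12\mathcal A'+c_0\|w\|_{1/2}^2\le\langle\mathsf H(z^a,v),w\rangle-\langle\mathsf C_u\bar v,v\rangle+C\big(\|\mathcal R\|_{H^{-1/2}}+\|r_2\|\big)\|w\|_{1/2}+\|r_1\|\|v\|.$$

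By (2.6), (2.9) and (2.11), the operator $\mathsf C_u-\epsilon^2\mathsf C_{u^{(2)}}$ has norm $\lessapprox\epsilon^4$. By (2.4), replacing $z^a$ with $\epsilon z^{(1)}$ changes $\mathsf H(z^a,v)$ by $\lessapprox\epsilon^3\delta$ in $H^{-1/2}$.

Let $v_0$ be the part of $v$ with $|k|\le N^{C_1}$. If $C_1$ is large, the second bound in (2.4) gives $\|\mathsf H(z^{(1)},v-v_0)\|_{-1/2}\le\delta$. With (4.2) and Young's inequality we obtain

$$\mathcal A'+\tfrac32c_0\|w\|_{1/2}^2\le C\epsilon^2(\mathcal B_1+\delta^2)-2\epsilon^2\mathcal B_2,\tag{4.3}$$

where
$$\mathcal B_1=\|\mathsf H(z^{(1)},v_0)\|_{-1/2}^2,\qquad\mathcal B_2=\langle\mathsf C_{u^{(2)}}\bar v,v\rangle .$$

*Step 2: averaging.* Write $v=e^{-it|D|}f$. By (4.1) and (2.6),

$$\|\partial_tf\|_{-1}\lessapprox\epsilon^2\delta+\epsilon\|w\|_{1/2}.\tag{4.4}$$

Each $\mathcal B_i$ is a sum of terms $c(\tau)e^{i\varrho t}\hat f(k)\hat f(k')$, in which either factor $\hat f$ may be conjugated. In each term,
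$$\varrho=\pm|k|\pm|k'|+\Omega,\qquad\Omega\in\mathbb Z,\qquad|\Omega|+\big||k|-|k'|\big|\lesssim N^2 .$$
For each $k$ or $k'$ there are $O(N^2)$ terms, and $|c|+|\partial_\tau c|\lessapprox1$.

The terms with $\varrho=0$ add up to the average in Lemma 3.2, taken with $f(t)$ and the amplitudes frozen. Their sum is therefore $O(N^5\log N\,\delta^2)$.

For the other terms we have $|\varrho|^{-1}\lessapprox|k|^{-1}$. For $\mathcal B_1$ this follows from Lemma 3.1(iii), because $|k|\le N^{C_1}$. For $\mathcal B_2$ the two signs in $\varrho$ agree. Hence $|\varrho|\gtrsim|k|$ when $|k|\gg N^2$, and Lemma 3.1(iii) covers the remaining range.

We integrate these terms by parts in time, and use Schur's test and (4.4). With $W^2=\int_0^t\|w\|_{1/2}^2$, their integral is

$$\lessapprox\delta^2+\int_0^t\big(\epsilon^2\delta^2+\epsilon\delta\|w\|_{1/2}\big)\lessapprox\delta^2+\delta W,$$

because $\epsilon^2T\le1$.

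*Step 3: conclusion.* We integrate (4.3), using $\mathcal A(0)=\delta^2$ and $\epsilon^2TN^5=N^{-3/4}$. This gives

$$\mathcal A(t)+\tfrac32c_0W^2\le\delta^2+CN^{-3/4}\log N\,\delta^2+CN^C\epsilon^2(\delta^2+\delta W).$$

The first bound in (2.12) follows, and Proposition 2.4 is proved. ∎

## 5. Growth of the frequency: a positive commutator

We use the variables

$$t'=N^2t,\qquad s=N^2(x_1-t),\qquad y=N^2x_2,\qquad\mu=\epsilon N^2 .$$

In them the final time satisfies $\mu^2t'=N^{1/4}$.

### 5.1. The travelling flow

Write $\epsilon^2u^{(2)}=\mu^2(U+\tilde U)$. Here $U$ collects the frequencies $\zeta_j-\zeta_l$, and $\tilde U$ collects the frequencies $\pm(\zeta_j+\zeta_l)$. Since $\ell(\zeta_j)=2N^2$,

$$U=U(t',s,y),\qquad\tilde U=\operatorname{Re}\big(e^{-4it'}V(t',s,y)\big),$$

where $U$ and $V$ depend on $t'$ only through the amplitudes. All derivatives of $U$ and $V$ are $\lessapprox1$. A derivative in $t'$ gains a factor $\mu^2$.

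Put $p=j/N$ and $q=l/N$. In units of $N^2$ we have $k_j=(p^2-1,2p)$ and $k_j-k_l=(p-q)(p+q,2)$. So (3.1) gives

$$U_1=\frac4{N^2}\sum_{j\ne l}i\kappa(p,q)\frac{p+q}{p-q}\big(1+O(N^{-1})\big)a_j\bar a_l\,e^{i\Theta},\tag{5.1}$$

where

$$\kappa(p,q)=\frac{(p^2+q^2+2)(1+pq)}{(4+(p+q)^2)^2}>0,\qquad\Theta=(p^2-q^2)s+2(p-q)y .$$

The factor $1+O(N^{-1})$ is $|K|^2/(|K|^2-i\theta\Omega)$, where $|\Omega|\le|K|$ and $|K|\ge4N$. The continuous version of (5.1) is

$$\mathcal U(s,y)=-\iint\kappa(p,q)\frac{p+q}{p-q}\operatorname{Im}\big(\mathfrak a(p)\overline{\mathfrak a(q)}e^{i\Theta}\big)\,dp\,dq .$$

The integrand is smooth, and $\mathcal U$ is even in $y$.

We have $N^{-2}\sum_{j\neq l}|p-q|^{-1}\lesssim\log N$. By (2.8), $|a_j-\mathfrak a(j/N)|\lesssim N^{-3/4}\log N$. After symmetrizing (5.1) in $(j,l)$, a Riemann sum comparison gives, on $|s|,|y|\le2$,

$$\|U_1-\mathcal U\|_{C^4}\le N^{-2/3},\qquad|\partial_{t'}U_1|\le\mu^2N^{-2/3}.\tag{5.2}$$

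**Lemma 5.1.** *One can choose $\mathfrak a$ so that*
$$\mathcal U(0,0)=0,\qquad g:=-\partial_s\mathcal U(0,0)>0,\qquad b:=\partial_y^2\mathcal U(0,0)>0 .$$

*Proof.* Take $\mathfrak a=f_1+if_2$ with $f_1,f_2$ real, smooth and even. Let $f_1\ge0$ be nonzero and supported in $[-\frac1{10},\frac1{10}]$. Then

$$g=\iint\kappa\,(p+q)^2\big(f_1(p)f_1(q)+f_2(p)f_2(q)\big)\,dp\,dq,$$

which is positive when $f_2$ is small. Moreover $\mathcal U(0,0)=-2\int f_2I_0$ and $b=8\int f_2I_2$, where

$$I_0(p)=\operatorname{p.v.}\!\int\kappa\,\frac{p+q}{p-q}f_1(q)\,dq,\qquad I_2(p)=\int\kappa\,\frac{p+q}{p-q}(p-q)^2f_1(q)\,dq .$$

Both functions are smooth and even. At $p=0$ and at $p=\frac25$, the ratio $I_2/I_0$ is an average of $(p-q)^2$ with a positive weight. It is therefore at most $\frac1{100}$ at the first point and at least $\frac9{100}$ at the second.

So $I_2$ is not a multiple of $I_0$ on $(-\frac12,\frac12)$. Hence there is an even test function $f_2$ on this interval with $\int f_2I_0=0$ and $\int f_2I_2>0$. We may take it as small as we please. ∎

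Since $U$ is divergence-free and $U_2$ is odd in $y$, we have $U_2=-\int_0^y\partial_sU_1\,dy$.

### 5.2. The trapped rays

Let
$$\mathcal H=N^{-2}\big(\partial_t+\{|\xi|+u^a\cdot\xi,\,\cdot\,\}\big)$$
be the derivative along rays with respect to $t'$. For $\xi_1>0$ put $J=\xi_2/(\mu\xi_1)$ and $\rho=\log\xi_1$. We work in the region $|s|,|y|,|J|\le1$. The terms $O(\mu^k)$ below are understood up to powers of $N$.

By (2.9), Hamilton's equations give, with errors $O(\mu^3)$,

$$
\begin{aligned}
\mathcal Hs&=\mu^2\big(U_1+\tilde U_1-\tfrac12J^2\big),\\
\mathcal Hy&=\mu J+\mu^2(U_2+\tilde U_2),\\
\mathcal HJ&=-\mu\,\partial_y(U_1+\tilde U_1)+2\mu^2J\,\partial_s(U_1+\tilde U_1),\\
\mathcal H\rho&=-\mu^2\partial_s(U_1+\tilde U_1).
\end{aligned}
$$

We first remove the oscillating terms. Let $F=\operatorname{Re}(e^{-4it'}G)$, where $G$ is built from derivatives of $V$. Put $\mathcal IF=\operatorname{Re}(\frac i4e^{-4it'}G)$. Then
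$$\mathcal H\mathcal IF=F+\mu J\partial_y\mathcal IF+O(\mu^2).$$
Define

$$
\begin{aligned}
s_*&=s-\mu^2\mathcal I\tilde U_1,\\
y_*&=y-\mu^2\mathcal I\big(\tilde U_2-\mathcal I\partial_y\tilde U_1\big),\\
J_*&=J+\mu\,\mathcal I\partial_y\tilde U_1-\mu^2J\,\mathcal I\big(2\partial_s\tilde U_1+\mathcal I\partial_y^2\tilde U_1\big),\\
\rho_*&=\rho+\mu^2\mathcal I\partial_s\tilde U_1 .
\end{aligned}
$$

With $U$ evaluated at $(t',s_*,y_*)$, and again with errors $O(\mu^3)$, we find

$$
\begin{aligned}
\mathcal Hs_*&=\mu^2\big(U_1-\tfrac12J_*^2\big),&\mathcal Hy_*&=\mu J_*+\mu^2U_2,\\
\mathcal HJ_*&=-\mu\,\partial_yU_1+2\mu^2J_*\partial_sU_1,\qquad&\mathcal H\rho_*&=-\mu^2\partial_sU_1 .
\end{aligned}\tag{5.3}
$$

**Lemma 5.2.** *Let $r=|(s_*,y_*,J_*)|$ and*

$$\mathcal L=s_*^2+\tfrac12J_*^2+U_1(s_*,y_*)-U_1(s_*,0)+\tfrac32g\mu\,y_*J_* .$$

*On a fixed small ball $r\le r_0$, the function $\mathcal L$ is comparable to $r^2$. In this ball,*

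$$\mathcal H\mathcal L\le0\ \text{ where }N^{-1/2}\le\mathcal L\le2N^{-1/2},\qquad\mathcal H\rho_*\ge\tfrac g2\mu^2\ \text{ where }\mathcal L\le2N^{-1/2}.$$

*Proof.* By (5.2) and the evenness of $U_1$ in $y$,
$$U_1(s,y)-U_1(s,0)=\tfrac12y^2\big(b+O(r+N^{-2/3})\big).$$
This gives the first claim.

We now use (5.2), (5.3) and Lemma 5.1. Up to errors $O(r^3+N^{-2/3})$, with no further powers of $N$,

$$
\begin{aligned}
\mu^{-2}\mathcal H(s_*^2)&=-2gs_*^2,\\
\mu^{-2}\mathcal H\big(\tfrac12J_*^2+U_1(s_*,y_*)-U_1(s_*,0)\big)&=-2gJ_*^2+gby_*^2,\\
\mu^{-2}\mathcal H\big(\tfrac32g\mu y_*J_*\big)&=\tfrac32g\,(J_*^2-by_*^2).
\end{aligned}
$$

In the second line the two terms $\pm\mu J_*\partial_yU_1$ cancel exactly. The sum of the right sides is $-2gs_*^2-\frac g2(J_*^2+by_*^2)$. It dominates the errors when $r^2$ is comparable to $N^{-1/2}$. Finally, $\mu^{-2}\mathcal H\rho_*=g+o(1)$ when $r\lesssim N^{-1/4}$. ∎

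Let $\chi_1$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\chi_2$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. On the ball $r\le r_0$ define

$$\mathfrak q=\chi_1(N^{1/2}\mathcal L)\,\chi_2\big(\rho_*-\log\Lambda-\tfrac g2\mu^2t'\big).$$

Extend $\mathfrak q$ by zero, and then periodically, with periods $2\pi$ in $x_1$ and $\frac\pi{2N}$ in $x_2$. The horizontal part of $u^a$ has the same periods. So Lemma 5.2 gives

$$0\le\mathfrak q\le1,\qquad\mathcal H\mathfrak q\ge0 .\tag{5.4}$$

Each derivative of $\mathfrak q$ in $(t,x)$ costs a power of $N$. Each derivative in $\xi$ costs a power of $N$ times $(\epsilon|\xi|)^{-1}$. Hence $\mathfrak q$ and $N^2\mathcal H\mathfrak q$ belong to $\mathcal S$, uniformly in time.

### 5.3. Proof of Proposition 2.5

Assume (2.11) on $[0,T]$, so that (2.12) and (2.13) hold there. Let $\mathsf Q=\operatorname{Op}(\mathfrak q)$.

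*Step 1: we remove the term in $\bar v$.* Set
$$\mathsf S=\tfrac1{2i}\mathsf C_{u^a}|D|^{-1},\qquad\tilde v=v+\mathsf S\bar v .$$
The field $u^a$ is a trigonometric polynomial of degree $\lesssim N^2$. Its matrix entries, as in (2.2), show that the operators

$$\mathsf S,\quad\partial_t\mathsf S,\quad[X_{u^a},\mathsf S],\quad\mathsf A_{u^a}-X_{u^a},\quad i|D|\mathsf S+i\mathsf S|D|-\mathsf C_{u^a}$$

have order $-1$, with norms $\lessapprox\epsilon^2$. Also, $\mathsf B(w)z^a-\nabla\phi^a\cdot|D|^{1/2}w$ has $H^1$ norm $\lessapprox\epsilon\|w\|_{1/2}$. From (4.1) and (2.6) we therefore obtain

$$(\partial_t+i|D|+X_{u^a}+X_w)\tilde v=-\nabla\phi^a\cdot|D|^{1/2}w+R_1+R_2,\tag{5.5}$$

with

$$\|R_1\|_1\lessapprox\delta+\|w\|_{1/2},\qquad\|R_2\|\lesssim\epsilon^4\delta .$$

The term $R_2$ contains the residual, $(\mathsf A_w-X_w)v$, $\mathsf C_w\bar v$, and the products of $\mathsf S$ with $X_w$. Note also that $\|\tilde v-v\|=o(\delta)$.

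*Step 2: the packet is hardly damped.* The function $\phi^a$ is even about each line $x_2\in\frac\pi{2N}\mathbb Z$, so $\partial_2\phi^a$ vanishes on these lines. On the support of $\mathfrak q$, the distance to such a line is $O(N^{-9/4})$ and $|\xi_2|\le\mu\xi_1$. Since $|\nabla\phi^a|\lesssim\epsilon N^3$ and $|\partial_2^2\phi^a|\lesssim\epsilon N^5$, we get

$$\big|\mathfrak q\,\nabla\phi^a\cdot\xi^\perp/|\xi|\big|\lesssim\epsilon N^{11/4}.$$

By incompressibility, the horizontal part of $|D|^{1/2}w$ equals $\operatorname{Op}(\xi^\perp/|\xi|)w_0$ for a scalar $w_0$ with $\|w_0\|\le\|w\|_{1/2}$. Lemma 2.2(1) and (2) now give

$$\|\mathsf Q(\nabla\phi^a\cdot|D|^{1/2}w)\|+\|\mathsf Q^*(\nabla\phi^a\cdot|D|^{1/2}w)\|\lesssim\epsilon N^{11/4}\|w\|_{1/2}.\tag{5.6}$$

*Step 3: monotonicity.* We differentiate $\langle\mathsf Q\tilde v,\tilde v\rangle$ using (5.5). The operator $i|D|+X_{u^a}+X_w$ is skew-adjoint, and the terms are estimated as follows.

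- The operator $\partial_t\mathsf Q+[i|D|+X_{u^a},\mathsf Q]$ is bounded below by $-2\epsilon^4$, by (5.4) and Lemma 2.2(1) and (2).
- The commutator $[X_w,\mathsf Q]$ has norm at most $\epsilon^4$, by Lemma 2.2(4).
- The term $R_1$ is handled by Lemma 2.2(3), and $R_2$ by the bound $\|\mathsf Q\|\le2$.
- The remaining term is controlled by (5.6).

Therefore

$$\frac d{dt}\langle\mathsf Q\tilde v,\tilde v\rangle\ge-\epsilon^3\delta^2-C\epsilon N^{11/4}\delta\|w\|_{1/2}.$$

We integrate, using (2.12) and $\epsilon N^{11/4}T^{1/2}=N^{-1/8}$. This gives

$$\langle\mathsf Q\tilde v,\tilde v\rangle(T)\ge\langle\mathsf Q\tilde v,\tilde v\rangle(0)-o(\delta^2).\tag{5.7}$$

*Step 4: the contradiction.* At $t=0$, for $x\in\operatorname{supp}h$ and $\xi=\lambda e_1$, we have $r\lesssim N^{-1/3}$ and $\rho_*\ge\log\Lambda+1$. Thus $\mathfrak q(0,x,\lambda e_1)=1$ on the support of $h$. Moreover

$$|\mathfrak q(0,x,\lambda e_1+k)-\mathfrak q(0,x,\lambda e_1)|\lessapprox\frac{|k|}{\epsilon\Lambda},\qquad\sum_k|k||\hat h(k)|\lessapprox1 .$$

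It follows from (2.10) that $\langle\mathsf Q\tilde v,\tilde v\rangle(0)=\delta^2(1+o(1))$.

At $t=T$, the symbol $\mathfrak q$ vanishes for $|\xi|\le\Lambda_T:=\exp(\frac g2N^{1/4})$. By (2.13), $\|\tilde v\|_{1/2}\lesssim1$. So (5.7) gives

$$\tfrac12\delta^2\le\langle\mathsf Q\tilde v,\tilde v\rangle(T)\lesssim\Lambda_T^{-1/2}\|\tilde v\|_{1/2}\|\tilde v\|\lesssim\Lambda_T^{-1/2}\delta .$$

This says that $\epsilon^n\lesssim\exp(-\frac g4|\log\epsilon|^2)$, which is false for small $\epsilon$. Proposition 2.5 is proved, and with it Theorem 1.3. ∎

## Appendix A. Deriving the system (1.3) and Theorems 1.1 and 1.2

### A.1. Deriving (1.3) from (1.1)

Let $\tilde u$ and $d=(\sin\tilde\phi,0,\cos\tilde\phi)$ be independent of $x_3$. Then $\nabla d\odot\nabla d=\nabla\tilde\phi\otimes\nabla\tilde\phi$, and the director equation becomes $\ddot{\tilde\phi}=\Delta\tilde\phi$.

At $d=e_3$ we have $d\cdot Ad=0$ and $Ad=\frac12\nabla\tilde u_3$. Hence

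$$\operatorname{div}\sigma=\tfrac{\nu_5}2(\Delta\tilde u_3)e_3+\operatorname{div}\big(\Sigma_0(\tilde\phi)\nabla\tilde u\big),$$

where $\Sigma_0$ is smooth and $\Sigma_0(0)=0$.

Let $\nu=\nu_4/2$. For a positive integer $L$, put $\theta=(\nu L)^{-1}$ and

$$\tilde u(t,x)=u(Lt,Lx),\qquad\tilde\phi(t,x)=(\nu/L)^{1/2}\phi(Lt,Lx).\tag{A.1}$$

Then $(\tilde u,d)$ solves (1.1) whenever $(u,\phi)$ solves (1.3) with $\Sigma(\phi)=\nu^{-1}\Sigma_0(\nu\theta^{1/2}\phi)$. If $\nu_1=\nu_5=0$, then $\Sigma=0$, and $u_3$ vanishes in our construction.

System (1.1) is invariant under simultaneous reflections of $x$, $u$ and $d$, and under $d\mapsto-d$. Reflection in $x_2$ gives the invariance of (1.3) under $x_2\mapsto-x_2$, $u_2\mapsto-u_2$. Reflection in $x_3$, followed by $d\mapsto-d$, gives its invariance under $(\phi,\psi,u_3)\mapsto-(\phi,\psi,u_3)$. Together with translations and uniqueness, these symmetries show that admissibility is preserved.

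### A.2. Proof of Theorems 1.1 and 1.2

We have $\nabla\tilde\phi=d_3\nabla d_1-d_1\nabla d_3$, and likewise for the material derivative. Hence
$$\|(\nabla\tilde\phi,\dot{\tilde\phi})\|_{C^\alpha}\lesssim(1+\mathcal M_\alpha)^2 .$$
Apply Theorem 1.3 with a large exponent $P'$ in place of $P$, and rescale by (A.1). At the final time,
$$1+\mathcal M_\alpha\gtrsim\epsilon^{-P'/2}.$$
Throughout the evolution, $|d-e_3|\lessapprox\epsilon$.

For Theorem 1.1, take $L=1$ and $\epsilon=\eta^{1+\gamma/2}$. Then $\mathcal N_m(0)\lessapprox\epsilon$, so $\mathcal N_m(0)\le\eta$ for small $\eta$. The time is at most $\epsilon^{-2}=\eta^{-2-\gamma}$. The choice $P'=2P+2$ gives the required growth.

For Theorem 1.2, take $L=\lceil\epsilon^{-2}N^{-11/2}\rceil$. The time is at most $T/L\le N^{-1/4}$, and

$$E(0)\lesssim L\epsilon^2N^5+\epsilon^3\lesssim N^{-1/2},\qquad1+\mathcal N_m(0)\lesssim L^{m+1}\le\epsilon^{-2m-2}.$$

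Choose $P'>4(m+1)P$, and then take $\epsilon$ small. ∎
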